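\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Or}{\mathcal{O}}
\DeclareMathOperator{\gconv}{gconv}
\DeclareMathOperator{\dist}{dist}

\title{Full-Dimensional Triangles in Tree Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the possible dimensions of the convex hull of three points in the
Billera--Holmes--Vogtmann space of rooted trees with $m$ leaves. This space has
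dimension $m-2$, and Lin, Sturmfels, Tang and Yoshida found geodesic triangles of at
least half that dimension. We show that the maximum is $m-2$. In fact, for $m\geq 5$
and $1\leq d\leq m-2$, there are three binary topologies whose triangle has dimension
exactly $d$ for every choice of positive edge lengths. Every binary tree is a vertex of
a full-dimensional triangle. Such triangles also exist in all thick ${\rm CAT}(0)$
Euclidean polyhedral complexes with finitely many shapes.
\end{abstract}

\noindent{\bf Key words.} Billera--Holmes--Vogtmann metric, ${\rm CAT}(0)$ complex,
convex hull, geodesic triangle, orthant space, phylogenetic tree.

\smallskip
\noindent{\bf AMS subject classifications.} 05C05, 52A01, 53C23, 92D15

\section{Introduction}
\label{sec1}

A rooted tree with leaf set $[m]=\{1,2,\ldots,m\}$ is determined by its {\em clades},
the sets of leaves below its internal edges. Any subset of $[m]$ with at least $2$ and
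at most $m-1$ elements can be a clade. Two clades {\em conflict} if they are neither
nested nor disjoint. A {\em topology} is a set of clades without conflicts, and it is
{\em binary} if it has the largest possible size, namely $m-2$. The assignments of
nonnegative lengths to the clades of one topology form a Euclidean orthant. Gluing these
orthants along their common faces gives the {\em tree space} $\U_m$, a fan of dimension
$m-2$. Its points can be read as ultrametrics modulo the all-one vector, or as rooted
trees whose pendant edge lengths are ignored. Billera, Holmes and Vogtmann \cite{BHV}
proved that the length metric on $\U_m$, now called the {\em BHV metric}, is
${\rm CAT}(0)$. Hence any two trees $v,w$ are joined by a unique geodesic $G(v,w)$.

A set is {\em geodesically convex} if it contains the geodesic between any two of its
points. We write $\gconv(S)$ for the smallest such set containing $S$. It is a
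{\em geodesic polytope} if $S$ is finite, and $\gconv(a,b,c)$ is a {\em geodesic
triangle}. A geodesically convex set meets each orthant in an ordinary convex set. Its
{\em dimension} is the largest dimension of these pieces.

Geodesic triangles were once candidates for second principal components in tree space,
but they can be $3$-dimensional; see \cite{LMO} and \cite[\S 2.3]{NTWY}. The main
theorem of Lin, Sturmfels, Tang and Yoshida \cite[\S 3]{LSTY} shows that their dimension
is unbounded. It provides a triangle of dimension at least $d$ in an orthant space of
dimension $2d$, and hence in $\U_{2d+2}$. This is half of the ambient dimension, it is
obtained for one explicit choice of edge lengths, and it is the best bound we know of in
the literature. More is known for smooth spaces. In a generic Riemannian manifold, a
connected convex set either lies in a geodesic or has interior points; see Lytchak and
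Petrunin \cite[Corollary 1.4]{LP}, who credit Bryant and Murphy--Wilhelm. That argument
perturbs the metric, so it says nothing about a given complex. In another direction,
Goodwin \cite{Goo} and Lytchak \cite{Lyt} recently constructed ${\rm CAT}(0)$ spaces in
which three points have a noncompact closed convex hull.

Our purpose is to settle the dimension question for tree space, and to find out how much
of the answer depends on edge lengths. Section~\ref{sec2} recalls the Owen--Provan
description of geodesics. From it we extract three rules that produce new topologies in
a convex set from old ones, whatever the edge lengths are.

Section~\ref{sec3} contains our main result, Theorem~\ref{thm:main}. It gives three
orthants in a $d$-dimensional orthant space such that any three points, one in the
relative interior of each, span a $d$-dimensional triangle. Corollary~\ref{cor:main}
carries this over to trees. For $m\geq 5$, each dimension from $1$ up to the ambient
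dimension $m-2$ is forced by some triple of binary topologies, for all positive edge
lengths.

In Section~\ref{sec4} we prescribe one vertex and choose the other two. For all
$m\geq 3$, every binary tree is a vertex of a triangle of dimension $m-2$, and every
compact set of trees with a common binary topology lies in a single triangle
(Corollary~\ref{cor:vertex}). The same holds for the orthant space of the lattice of
flats of any matroid. Section~\ref{sec5} shows that full-dimensional triangles exist
as soon as every wall lies in at least three maximal cells. Theorem~\ref{thm:thick}
gives the maximal dimension of a geodesic polytope in the product of any such
${\rm CAT}(0)$ complex with a Euclidean space. This covers Euclidean buildings, and also
trees with pendant edge lengths.

\section{Geodesics and Supports}
\label{sec2}

We work with the orthant spaces of Miller, Owen and Provan \cite[\S 6]{MOP}, in the
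notation of \cite{LSTY}. Let $\Omega$ be a flag simplicial complex on a finite set $V$.
Two distinct vertices {\em conflict} if they do not span an edge, so the faces of
$\Omega$ are the subsets of $V$ without conflicts. The {\em orthant space} $\F_\Omega$
consists of all vectors in $\RR^V_{\geq 0}$ whose support is a face. Its length metric
is ${\rm CAT}(0)$, and dilations take geodesics to geodesics. We obtain $\U_m$ when $V$
is the set of all clades.

We write $e_x$ for the unit vector of a vertex $x$, and $v_A$ for the projection of a
vector $v$ to the coordinates in $A\subseteq V$. The closed orthant of a face $\sigma$
is $\Or_\sigma$, and $\Or_\sigma^\circ$ is the set of points with support exactly
$\sigma$. For two faces $\sigma$ and $\tau$ we put
\[
\sigma^\tau \,=\, \{\,x\in\sigma \,:\, x \hbox{ conflicts with no vertex of } \tau\,\}.
\]
Geodesic segments are parametrized by $[0,1]$ with constant speed. The next theorem was
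proved for trees in \cite{OP} and extended to orthant spaces in
\cite[Corollary 6.19]{MOP}. We have merged consecutive parts with the same value of
$t_j$, which does not affect the formula.

\begin{theorem}[Owen--Provan]
\label{thm:OP}
Let $\gamma$ be the geodesic from $v\in\Or_\sigma^\circ$ to $w\in\Or_\tau^\circ$. There
are ordered partitions $(A_1,\ldots,A_q)$ of $\sigma\setminus\sigma^\tau$ and
$(B_1,\ldots,B_q)$ of $\tau\setminus\tau^\sigma$ into $q\geq 0$ nonempty parts such that
the numbers $t_j=\|v_{A_j}\|/(\|v_{A_j}\|+\|w_{B_j}\|)$ satisfy $0<t_1<\cdots<t_q<1$ and
\begin{equation}
\label{eq:OP}
\gamma(t)\,=\,(1-t)\,v_{\sigma^\tau}+t\,w_{\tau^\sigma}
+\sum_{j:\,t_j>t}\frac{t_j-t}{t_j}\,v_{A_j}
+\sum_{j:\,t_j<t}\frac{t-t_j}{1-t_j}\,w_{B_j}.
\end{equation}
In particular, no vertex of $A_i$ conflicts with a vertex of $B_j$ when $i>j$.
\end{theorem}

We also need the following standard consequence of minimality.

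\begin{lemma}
\label{lem:conflict}
Each vertex of $A_j$ conflicts with some vertex of $B_j$, and vice versa.
\end{lemma}

\begin{proof}
Suppose $x\in A_j$ conflicts with no vertex of $B_j$. Then, for $t$ near $t_j$, it
conflicts with no vertex in the support of $\gamma(t)$. The $x$-coordinate of $\gamma$
has a corner at $t_j$. Replace it by its linear interpolation on a small interval around
$t_j$. The new path stays in $\F_\Omega$ and has smaller energy $\int\|\gamma'\|^2$,
which is impossible. The case $x\in B_j$ is symmetric.
\end{proof}

We say that a face $\sigma$ {\em occurs} in a set $T$ if $T$ meets $\Or_\sigma^\circ$.

\begin{lemma}
\label{lem:rules}
Suppose that $\sigma$ and $\tau$ occur in a geodesically convex set
$T\subseteq\F_\Omega$.
\begin{itemize}
\item[{\bf (R1)}] The face $\sigma\cup\tau^\sigma$ occurs in $T$.
\item[{\bf (R2)}] If $\sigma\neq\sigma^\tau$, then there is a nonempty set
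$A\subseteq\sigma\setminus\sigma^\tau$ such that $\sigma^\tau\cup\tau^A$ occurs in $T$.
\item[{\bf (R3)}] If every vertex of $\sigma\setminus\sigma^\tau$ conflicts with every
vertex of $\tau\setminus\tau^\sigma$, then $\sigma^\tau\cup\tau^\sigma$ occurs in $T$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:OP} to points of $T$ with supports $\sigma$ and $\tau$. For small
$t>0$ the support of $\gamma(t)$ is $\sigma\cup\tau^\sigma$. This proves (R1). The
support of the last breakpoint $\gamma(t_q)$ is $\sigma^\tau\cup(\tau\setminus B_q)$.
By Lemma~\ref{lem:conflict} and the last sentence of the theorem, $B_q$ is exactly the
set of vertices of $\tau$ that conflict with some vertex of $A_q$. So (R2) holds with
$A=A_q$. The hypothesis of (R3) forces $q\leq 1$. We take $\gamma(t_1)$ if $q=1$ and
$\gamma(1/2)$ if $q=0$.
\end{proof}

The set $A$ in (R2) depends on the edge lengths, and we shall have no control over it.
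The next lemma lets us merge vertices that have the same conflicts.

\begin{lemma}
\label{lem:merge}
Let $\Omega$ and $\Omega'$ be flag complexes. Let $\pi$ map a set of vertices of
$\Omega'$ onto the vertex set of $\Omega$, so that $x,y$ conflict if and only if
$\pi(x),\pi(y)$ conflict. For each vertex $x$ of $\Omega$, fix a nonnegative unit vector
$u^x$ with support $\pi^{-1}(x)$. Then the linear map $e_x\mapsto u^x$ is an isometric
embedding of $\F_\Omega$ into $\F_{\Omega'}$. It takes geodesic triangles to geodesic
triangles of the same dimension.
\end{lemma}

\begin{proof}
The map takes $\F_\Omega$ into $\F_{\Omega'}$ and preserves the lengths of paths. It has
the left inverse $v\mapsto\sum_x\|v_{\pi^{-1}(x)}\|\,e_x$, which takes $\F_{\Omega'}$ to
$\F_\Omega$ and does not increase lengths. So it preserves distances, and hence
geodesics. Being linear and injective, it preserves dimensions.
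\end{proof}

Finally, full dimension is stable under perturbation of the vertices.

\begin{lemma}
\label{lem:open}
Let $O$ be an open subset of a ${\rm CAT}(0)$ space that is isometric to an open convex
subset of $\RR^n$. The triples $(a,b,c)$ for which $\gconv(a,b,c)\cap O$ has dimension
$n$ form an open set.
\end{lemma}

\begin{proof}
Pick $n+1$ affinely independent points in $\gconv(a,b,c)\cap O$. Each of them arises
from $a,b,c$ in finitely many steps, where a step evaluates the geodesic between two
earlier points at a certain time. Keep these times fixed and vary $a,b,c$. Geodesics
depend continuously on their endpoints, so the $n+1$ points stay in $O$ and remain
affinely independent.
\end{proof}

\section{Triangles with Prescribed Topologies}
\label{sec3}

We begin with two cases where it is easy to see that the topologies determine the
dimension. Let $\langle x_1,\ldots,x_m\rangle$ denote the caterpillar topology with
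clades $\{x_1,\ldots,x_k\}$ for $2\leq k\leq m-1$.

\begin{example}
\label{ex:low}
Let $m\geq 5$, and let $a,b,c$ be any trees with topologies
\[
\langle 1,2,4,\ldots,m,3\rangle,\qquad
\langle 1,3,4,\ldots,m,2\rangle,\qquad
\langle 2,3,4,\ldots,m,1\rangle .
\]
Clades from different trees meet $\{1,2,3\}$ in different pairs, so they conflict. All
three geodesics pass through the origin, and
$\gconv(a,b,c)=[0,a]\cup[0,b]\cup[0,c]$ has dimension $1$.

Now give $b$ the topology $\langle 1,2,5,4,6,\ldots,m,3\rangle$ instead. Then $a$ and
$b$ share the clade $\{1,2\}$, so $G(a,b)$ misses the origin. As in any Euclidean cone,
the segments from $0$ to $G(a,b)$ fill a flat convex triangle. It is nondegenerate
because $a$ and $b$ have different supports. All geodesics from this triangle to $[0,c]$
pass through the origin. So $\gconv(a,b,c)$ is the union of the flat triangle and
$[0,c]$, and it has dimension $2$.
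\end{example}

For $d\geq 3$ we define a flag complex $\Omega_d$ with $2d+1$ vertices. Consider the
index sets
\[
I_\alpha=\{\,r \hbox{ odd}: 0\leq r\leq d-2\,\}\cup\{d-1\},\qquad
I_\beta=\{\,r \hbox{ even}: 0\leq r\leq d-2\,\}\cup\{d-1\}.
\]
The vertices are $\kappa_1,\ldots,\kappa_d$, together with $\alpha_r$ for
$r\in I_\alpha$ and $\beta_s$ for $s\in I_\beta$. The conflicting pairs are
\begin{equation}
\label{eq:conflicts}
\{\alpha_r,\beta_s\}\ \hbox{ for all } r,s,\qquad
\{\alpha_r,\kappa_i\}\ \hbox{ for } i>r,\qquad
\{\beta_s,\kappa_i\}\ \hbox{ for } i>s .
\end{equation}
Suppose a face contains some $\alpha_r$ or $\beta_r$, and take the least such $r$. Then
the face has at most $r$ vertices $\kappa_i$ and at most $d-r$ others. So
$\F_{\Omega_d}$ has dimension $d$. We single out the three faces
\[
\sigma_a=\{\kappa_1\}\cup\{\alpha_r: r\in I_\alpha\},\qquad
\sigma_b=\{\beta_s: s\in I_\beta\},\qquad
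\sigma_c=\{\kappa_1,\ldots,\kappa_d\}.
\]

\begin{example}
The complex $\Omega_3$ has the five facets $\sigma_a=\kappa_1\alpha_1\alpha_2$,
$\sigma_b=\beta_0\beta_2$, $\sigma_c=\kappa_1\kappa_2\kappa_3$,
$\kappa_1\kappa_2\alpha_2$ and $\kappa_1\kappa_2\beta_2$. Let $a,b,c$ have supports
$\sigma_a,\sigma_b,\sigma_c$. Depending on the edge lengths, the last breakpoint of
$G(a,c)$ has support $\kappa_1$ or $\kappa_1\kappa_2$. In the first case we can move
from there towards $b$ to reach the support $\kappa_1\beta_2$, and then towards $c$ to
reach $\kappa_1\kappa_2$. Thus $b$ supplies the face that $G(a,c)$ skipped. The parity
conditions in $I_\alpha$ and $I_\beta$ are designed so that every gap can be filled.
\end{example}

We now come to our main result.

\begin{theorem}
\label{thm:main}
Let $d\geq 3$, and let $a,b,c$ be arbitrary points with supports
$\sigma_a,\sigma_b,\sigma_c$ in the $d$-dimensional orthant space $\F_{\Omega_d}$. Then
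$\gconv(a,b,c)$ contains a $d$-dimensional simplex in $\Or_{\sigma_c}$.
\end{theorem}

\begin{proof}
Set $T=\gconv(a,b,c)$. For $0\leq k\leq d$ we write
\[
K_k=\{\kappa_1,\ldots,\kappa_k\},\qquad
L_k=\{\alpha_r: r\geq k\},\qquad
M_k=\{\beta_s: s\geq k\}.
\]
Note that $K_0=L_d=M_d=\emptyset$. Let $J$ be the set of all $k$ such that $K_k$ occurs
in $T$. We first show that $J$ contains $1,2,\ldots,d$.

The point $c$ gives $d\in J$. Every $\beta_s$ conflicts with every $\alpha_r$, so rule
(R2) for $\sigma=\sigma_b$ and $\tau=\sigma_a$ yields a subset of $\{\kappa_1\}$. Hence
$J$ contains $0$ or $1$. It is therefore enough to prove:
\begin{equation}
\label{eq:between}
\hbox{if $j,k\in J$ and $k\geq j+2$, then $J$ has an element strictly between $j$ and $k$.}
\end{equation}

Rule (R1) for $K_j$ and $\sigma_a$ shows that $\sigma=K_j\cup\{\kappa_1\}\cup L_j$
occurs. We compare this face with $\tau=K_k$. By (\ref{eq:conflicts}), we have
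$\sigma\setminus\sigma^\tau=L_j\setminus L_k$. This set is nonempty because $I_\alpha$
contains $j$ or $j+1$. Let $A$ be the subset given by (R2), and let $\alpha_r$ be its
vertex of least index. Then $\tau^A=K_r$, and this contains $K_j\cup\{\kappa_1\}$ since
$r\geq\max(j,1)$. We conclude that
\[
K_r\cup L_k \ \hbox{ occurs in $T$, for some $r\in I_\alpha$ with } j\leq r<k .
\]
Likewise, (R1) for $K_j$ and $\sigma_b$ shows that $K_j\cup M_j$ occurs, and (R2) shows
that
\[
K_s\cup M_k \ \hbox{ occurs in $T$, for some $s\in I_\beta$ with } j\leq s<k .
\]
Since $r,s<k$, the conflicts between these two faces are exactly the pairs in
$L_k\times M_k$. The sets $L_k$ and $M_k$ are both nonempty if $k<d$, and both empty if
$k=d$. In either case, (R3) shows that $K_r\cup K_s$ occurs, so $\max(r,s)\in J$. As
$j\leq d-2$, the number $j$ does not lie in both $I_\alpha$ and $I_\beta$. Hence
$j<\max(r,s)<k$, and (\ref{eq:between}) is proved.

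We have found points $p^1,\ldots,p^d$ in the convex set
$C=T\cap\Or_{\sigma_c}\subset\RR^d$ with supports $K_1,\ldots,K_d$. They are linearly
independent, so $\dim C\geq d-1$. Suppose that $\dim C=d-1$. Then there is a linear form
$\ell$ on $\RR^d$ that equals $1$ on $C$. From $\ell(p^1)=1$ we get
\begin{equation}
\label{eq:nonzero}
\ell(e_{\kappa_1})\neq 0 .
\end{equation}

Let $y$ be a point in the relative interior of the simplex with vertices
$p^1,\ldots,p^d$. Its support is $\sigma_c$. Let $\gamma$ be the geodesic from $y$ to
$b$. Every $\kappa_i$ conflicts with $\beta_0$, and every $\beta_s$ conflicts with
$\kappa_d$. So Theorem~\ref{thm:OP} gives partitions $(A_1,\ldots,A_q)$ of $\sigma_c$
and $(B_1,\ldots,B_q)$ of $\sigma_b$. Since $d\geq 3$, we have $1\notin I_\beta$, and
$\beta_0$ is the only vertex of $\sigma_b$ that conflicts with $\kappa_1$ or $\kappa_2$.
By Lemma~\ref{lem:conflict}, the vertices $\kappa_1$ and $\kappa_2$ lie in the same part
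$A_j$. For $t\leq t_1$, the point $\gamma(t)=y-t\sum_j y_{A_j}/t_j$ lies in $C$. This
implies
\begin{equation}
\label{eq:analytic}
0\,=\,\sum_{j=1}^q\frac{\ell(y_{A_j})}{t_j}
\,=\,1+\sum_{j=1}^q\|b_{B_j}\|\,\frac{\ell(y_{A_j})}{\|y_{A_j}\|}.
\end{equation}

For a fixed pair of partitions, regard the right-hand side of (\ref{eq:analytic}) as a
function of $y\in\RR^d_{>0}$. It is real analytic and invariant under scaling. Only
finitely many pairs of partitions arise as $y$ runs over the open simplex. The product
of the corresponding functions vanishes on the open cone spanned by $p^1,\ldots,p^d$.
Hence one of these functions vanishes on all of $\RR^d_{>0}$. Its summands involve
disjoint sets of variables, so each summand is constant. For the part $A$ that contains
$\kappa_1$ and $\kappa_2$, this says that $\ell(y_A)$ is a constant multiple of
$\|y_A\|$. The norm is not linear on $\RR^A_{>0}$ because $|A|\geq 2$. So the constant
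is zero, which contradicts (\ref{eq:nonzero}). We conclude that $\dim C=d$.
\end{proof}

The conflicts (\ref{eq:conflicts}) can be realized by the clades of three binary trees.

\begin{corollary}
\label{cor:main}
Let $m\geq 5$ and $1\leq d\leq m-2$. There exist three binary topologies on $[m]$ such
that, for every choice of positive edge lengths, the geodesic triangle of the three trees
in $\U_m$ has dimension exactly $d$.
\end{corollary}

\begin{proof}
By Example~\ref{ex:low}, we may assume that $d\geq 3$. Put $n=m-2$. For $1\leq i<d$, let
$p_i$ be the even member and $q_i$ the odd member of $\{i,i+1\}$. For $d\leq i\leq n$,
let $p_i=q_i=d+1$. We define
\[
P_i=[i+1]\setminus\{p_i\}\quad(1\leq i\leq n),\qquad
Q_i=[i+1]\setminus\{q_i\}\quad(2\leq i\leq n).
\]
Since $p_{i+1}\in\{p_i,i+2\}$ and $q_{i+1}\in\{q_i,i+2\}$, the $P_i$ and the $Q_i$ form
two increasing chains. All these sets lie in $[m-1]$, contain $1$, and omit $d+1$. Each
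$Q_i$ contains $\{1,2\}$. Therefore the following are binary topologies:
\begin{align*}
\tau_a&=\bigl\{\{1,2\}\bigr\}\cup\bigl\{\,[m]\setminus Q_i: 2\leq i\leq n\,\bigr\},\\
\tau_b&=\bigl\{\,P_i\cup\{m\}: 1\leq i\leq n\,\bigr\},\\
\tau_c&=\bigl\{\,[k+1]: 1\leq k\leq n\,\bigr\}.
\end{align*}

We determine their conflicts. The clades $[m]\setminus Q_i$ and $P_j\cup\{m\}$ always
conflict: both contain $m$, only the first contains $d+1$, and only the second contains
$1$. The clade $P_i\cup\{m\}$ meets $[k+1]$ and is not contained in it. So these two
conflict unless $[k+1]\subseteq P_i$, which means $k\leq p_i-2$. The clades
$[m]\setminus Q_i$ and $[k+1]$ are never nested. So they conflict unless
$[k+1]\subseteq Q_i$, which means $k\leq q_i-2$. Now consider the map
\[
\pi:\qquad [m]\setminus Q_i\,\mapsto\,\alpha_{q_i-2},\qquad
P_i\cup\{m\}\,\mapsto\,\beta_{p_i-2},\qquad
[k+1]\,\mapsto\,\kappa_{\min(k,d)} .
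\]
The numbers $q_i-2$ run over $I_\alpha$, and the numbers $p_i-2$ run over $I_\beta$.
Comparing with (\ref{eq:conflicts}), we see that $\pi$ satisfies the hypothesis of
Lemma~\ref{lem:merge} for $\Omega=\Omega_d$. The preimages of
$\sigma_a,\sigma_b,\sigma_c$ are $\tau_a,\tau_b,\tau_c$.

Let $a,b,c$ be any trees with these topologies. The fiber of $\pi$ over $\kappa_1$ is
the single clade $\{1,2\}$. Every other fiber belongs to exactly one of the three trees,
and we choose its unit vector $u^x$ proportional to the edge lengths of that tree. Then
$a,b,c$ are the images of points of $\F_{\Omega_d}$ with supports
$\sigma_a,\sigma_b,\sigma_c$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:merge}, their
triangle has dimension $d$.
\end{proof}

\begin{example}
For $m=7$ and $d=5$, the three topologies are
\begin{align*}
\tau_a&=\{12,\ 67,\ 567,\ 3567,\ 34567\},\\
\tau_b&=\{17,\ 137,\ 1237,\ 12357,\ 123457\},\\
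\tau_c&=\{12,\ 123,\ 1234,\ 12345,\ 123456\}.
\end{align*}
If a data set in $\U_7$ contains one tree of each kind, then every geodesically convex
set containing the data has interior points. The search for convex planes through given
trees was raised in \cite[\S 6]{LSTY}. We see that the topologies alone can rule out
every convex model of positive codimension.
\end{example}

\section{Triangles with a Prescribed Vertex}
\label{sec4}

The topologies in Corollary~\ref{cor:main} are special. If we may choose the edge
lengths of two vertices, then the third can be any binary tree. We deduce this from a
criterion for orthant spaces.

\begin{theorem}
\label{thm:vertex}
Let $\sigma=\{\kappa_1,\ldots,\kappa_n\}$ be a face of a flag complex $\Omega$. Suppose
that $\Omega$ has vertices $\beta_1,\ldots,\beta_n$ such that, for $k=1,\ldots,n$,
\begin{equation}
\label{eq:gallery}
\{\beta_1,\ldots,\beta_k,\kappa_{k+1},\ldots,\kappa_n\}\in\Omega,
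\quad\hbox{and $\beta_k$ conflicts with $\kappa_k$ and with $\kappa_1$.}
\end{equation}
Then each point $c\in\Or_\sigma^\circ$ is a vertex of a geodesic triangle that contains
an $n$-dimensional simplex in $\Or_\sigma$. Moreover, each compact subset of
$\Or_\sigma^\circ$ is contained in a geodesic triangle.
\end{theorem}

\begin{proof}
The $2n$ vertices $\kappa_i,\beta_i$ are distinct, by (\ref{eq:gallery}). Write
$c=\sum_i c_ie_{\kappa_i}$, and set $t_i=i/(n+1)$ and $x_i(t)=c_i(1-t/t_i)$. The path
\[
\gamma(t)\,=\,\sum_{i:\,t_i>t}x_i(t)\,e_{\kappa_i}-\sum_{i:\,t_i<t}x_i(t)\,e_{\beta_i},
\qquad 0\leq t\leq 1,
\]
lies in $\F_\Omega$. Since $\kappa_i$ conflicts with $\beta_i$, the map
$\F_\Omega\to\RR^n$ given by $v\mapsto(v_{\kappa_i}-v_{\beta_i})_i$ does not increase
lengths. It takes $\gamma$ to a straight segment of the same length. Hence $\gamma$ is
the geodesic from $c$ to $b=\gamma(1)$. We take $a=e_{\kappa_1}$ and $T=\gconv(a,b,c)$.

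All $\beta_i$ conflict with $\kappa_1$, so $G(b,a)$ passes through the origin. For
$1\leq k\leq n-1$, let $s_k=(t_k+t_{k+1})/2$. The geodesic from $\gamma(s_k)$ to $a$ has
$q=1$, with $A_1=\{\beta_1,\ldots,\beta_k\}$ and $B_1=\{\kappa_1\}$. By (\ref{eq:OP}),
its breakpoint $p^k$ is a positive multiple of
\[
\sum_{i>k}c_i\,(1-s_k/t_i)\,e_{\kappa_i}.
\]
The points $p^0=c,p^1,\ldots,p^{n-1}$ are linearly independent. Together with the origin
they span an $n$-dimensional simplex in $T\cap\Or_\sigma$.

For the second assertion, take $c_i=\delta^i$ and let $\delta\to 0$. Then
$p^k/\|p^k\|$ tends to $e_{\kappa_{k+1}}$ for each $k$. So a given compact subset of
$\Or_\sigma^\circ$ lies in the cone spanned by $p^0,\ldots,p^{n-1}$ once $\delta$ is
small. It then lies in a large dilate of our simplex, and hence in a dilate of $T$.
\end{proof}

\begin{example}
The orthant space used in \cite[\S 3]{LSTY} has vertices $1,\ldots,4d$, where $i$ and
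$j$ conflict if $|i-j|\geq 2d$. Condition (\ref{eq:gallery}) holds with $n=2d$,
$\kappa_k=k$ and $\beta_k=2d+k$. So that space already contains triangles of its full
dimension $2d$.
\end{example}

\begin{corollary}
\label{cor:vertex}
Let $m\geq 3$. For each binary tree $c\in\U_m$, there is a nonempty open set of pairs
$(a,b)$ such that $\gconv(a,b,c)$ has dimension $m-2$. Each compact set of trees with a
common binary topology lies in one geodesic triangle.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:open}, it suffices to verify (\ref{eq:gallery}) for an arbitrary binary
topology. Regard the root as an extra leaf $0$. Clades then become splits of
$\{0,1,\ldots,m\}$ into two sides of size at least $2$. Two splits conflict exactly when
each side of one meets both sides of the other.

Choose two leaves $x,y$ with a common neighbor, and delete these three nodes. What
remains is a rooted binary tree with $m-1$ leaves and $n=m-2$ internal nodes. Let
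$R_1,\ldots,R_n$ be the leaf sets below these nodes, numbered so that $R_k\subseteq R_i$
implies $i\leq k$. Thus $R_1$ consists of all $m-1$ leaves. The given topology consists
of the splits $\kappa_k$ that separate $R_k$ from its complement.

Draw the smaller tree in the plane. Each $R_k$ becomes an interval of leaves, and its two
children are separated by a gap $g_k$ between consecutive leaves. Let $\beta_k$ be the
split that separates $x$ and the leaves left of $g_k$ from $y$ and the leaves right of
$g_k$. No two of the $\beta_k$ conflict. The split $\beta_k$ conflicts with $\kappa_i$
exactly when $g_k$ lies inside the interval $R_i$, that is, when $R_k\subseteq R_i$.
This holds for $i=1$ and $i=k$, and it fails for $i>k$. So (\ref{eq:gallery}) holds.
\end{proof}

Every tropical linear space carries the structure of an orthant space, given by the order
complex of the proper part of the lattice of flats of its matroid; see \cite{AK} and
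\cite[\S 4]{LSTY}. Here two flats conflict if they are incomparable. For the graphic
matroid of the complete graph, this gives the $\tau$-metric of Gavryushkin and Drummond
\cite{GD} on ultrametrics.

\begin{corollary}
\label{cor:matroid}
For each matroid of rank $n+1\geq 2$, the conclusions of Theorem~\ref{thm:vertex} hold
for every maximal orthant of this $n$-dimensional orthant space.
\end{corollary}

\begin{proof}
Given a maximal chain $\kappa_1\subset\cdots\subset\kappa_n$, choose a basis
$x_1,\ldots,x_{n+1}$ such that $\kappa_k$ is the closure of $\{x_1,\ldots,x_k\}$. Let
$\beta_k$ be the closure of $\{x_2,\ldots,x_{k+1}\}$. These flats form a chain, and
$\beta_k\subset\kappa_{k+1}$ for $k<n$. The flat $\beta_k$ has rank $k$ and omits $x_1$,
so it is incomparable to $\kappa_k$ and to $\kappa_1$.
\end{proof}

\section{Thick Complexes}
\label{sec5}

In this section we leave the right-angled setting. Our reference for polyhedral complexes
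is \cite{BH}, and all complexes are assumed to have finitely many isometry types of
cells. By a {\em fan} we now mean the Euclidean cone over a spherical polyhedral complex.
Its cells are pointed cones, and $\|x\|$ denotes the distance to the apex. A fan or a
Euclidean polyhedral complex of dimension $n$ is {\em thick} if every cell lies in an
$n$-cell and every $(n-1)$-cell lies in at least three $n$-cells. Tree space is thick,
because a node with three children can be resolved in three ways. Other examples are
thick Euclidean buildings, and products of simplicial trees with all degrees at least
three.

\begin{example}
Glue two copies of $\RR^n$ at the origin, where $n\geq 3$. The result is an orthant space
with no Euclidean factor, and each $(n-1)$-cell lies in two $n$-cells. Every geodesic
triangle is a Euclidean triangle, possibly with a segment attached. So the number three
in the definition of thickness cannot be lowered in what follows.
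\end{example}

We shall use three standard facts. In a ${\rm CAT}(0)$ space, the distance between two
geodesics is a convex function of time, and local geodesics are geodesics
\cite[II.2.2, II.1.4]{BH}. A thick ${\rm CAT}(0)$ fan has no free faces, so its
nonconstant geodesics extend to lines \cite[II.5.8, II.5.10]{BH}. Geodesics in a product
are pairs of geodesics, so ${\rm id}\times\varphi:X\times\RR^j\to X\times\RR^k$ takes
geodesics to geodesics whenever $\varphi$ is affine.

Our induction on the dimension needs a property that is stronger than full dimension. Fix
affinely independent points $p^1,p^2,p^3\in\RR^2$, and let $O$ be an open $n$-cell of an
$n$-dimensional complex $X$. The {\em lift} of a triple $(a,b,c)$ is the triangle
\[
\gconv\bigl((a,p^1),(b,p^2),(c,p^3)\bigr)\,\subset\, X\times\RR^2 .
\]
We call the triple {\em ample in $O$} if its lift meets $O\times\RR^2$ in a set of
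dimension $n+2$. By Lemma~\ref{lem:open}, this is an open condition. In the next proof, a
triple that is not ample gives rise to a function that is affine along geodesics. The
principle that such functions signal Euclidean factors is familiar from the work of
Lytchak and Schroeder \cite{LS}, although we do not use their results.

\begin{proposition}
\label{prop:ample}
Let $O$ be an open $n$-cell of a thick ${\rm CAT}(0)$ fan $X$ of dimension $n$. Then some
triple is ample in $O$ and has its first point in $O$.
\end{proposition}

\begin{proof}
For $n=0$ the lift is a Euclidean triangle, and there is nothing to prove. Let $n\geq 1$.
Choose a unit vector $v$ on an extreme ray of the closure of $O$. Let $Y$ be the cone
over the link of that ray. This is a thick ${\rm CAT}(0)$ fan of dimension $n-1$. For
small $\varepsilon>0$, we identify the convex set
\[
N\,=\,\{(y,t)\in Y\times\RR \,:\, \|y\|<\varepsilon t\}
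\]
isometrically with a conical neighborhood of the open ray in $X$
\cite[I.5.15, I.7.39]{BH}. We call $t$ the {\em height}. The open $(n-1)$-cells of $Y$
are the orthogonal projections $P_Y$, along $v$, of the open $n$-cells $P$ adjacent to
the ray. On $P\cap N$, the pair $(y,t)$ is the orthogonal decomposition with respect to
$v$. By induction, $Y$ has a triple $(a,b,c)$ that is ample in $O_Y$, with $a\in O_Y$.

We first construct two points $b',c'\in X$. After moving $b$ slightly, we may assume that
$b$ lies in some $P_Y$, and not in the projection of a face of $P$ of dimension at most
$n-2$. The straight line $\{b\}\times\RR$ lies in $P$ at large heights. Since $P$ is
pointed, the line leaves $P$ as the height decreases. It does so transversally, through
the relative interior of a facet. By thickness, it can be continued as a geodesic into
two different cells. This gives distinct unit speed lines $\lambda_1,\lambda_2:\RR\to X$.
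We also extend the vertical ray over $c$ to a line $\mu$. For a suitable constant $H$,
\[
\lambda_1(t)=\lambda_2(t)=(b,t)\in N\quad\hbox{and}\quad\mu(t)=(c,t)\in N
\qquad\hbox{for all } t\geq H .
\]
The function $\dist(\lambda_1(t),\lambda_2(t))$ is convex, vanishes for $t\geq H$, and is
not identically zero. So there is $\delta>0$ with
$\dist(\lambda_1(-u),\lambda_2(-u))\geq 2\delta u$ for all large $u$. Put $c'=\mu(-u)$.
One of the two points $\lambda_i(-u)$ has distance at least $\delta u$ from $c'$, and we
call it $b'$. Let $z$ be the midpoint of $G(b',c')$. Both $\|b'\|$ and $\|c'\|$ are at
most $u+D$, where $D$ does not depend on $u$. The ${\rm CAT}(0)$ inequality gives
$\|z\|^2\leq(u+D)^2-\delta^2u^2/4$. We fix $u$ so large that
\begin{equation}
\label{eq:midpoint}
\|z\|<u .
\end{equation}

Now let $a'=(a,R)$, which lies in $O\cap N$ for large $R$. We claim that $(a',b',c')$ is
ample in $O$ when $R$ is large enough. Let $W$ be the lift of this triple, and put
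$\theta=(H+u)/(R+u)$. Let $b_R$ be the point at time $\theta$ on the geodesic from $b'$
to $a'$. At that time, the geodesic from $b'$ to $(b,R)$ is at $(b,H)$. Convexity of the
distance gives $\dist(b_R,(b,H))\leq\theta\dist(a,b)$. Hence $b_R\to(b,H)$ as
$R\to\infty$. In the same way we get points $c_R\to(c,H)$ on $G(c',a')$.

For large $R$, the points $a',b_R,c_R$ therefore lie in $N$, and their projections to $Y$
form a triple that is ample in $O_Y$. The set $W$ contains three points of
$N\times\RR^2\subset Y\times\RR^3$ above $a',b_R,c_R$. They are the images of the
vertices of the lift of that ample triple under ${\rm id}\times\varphi$, for some affine
map $\varphi:\RR^2\to\RR^3$. Since $N$ is convex, the image of the whole lift lies in
$W\cap(N\times\RR^2)$. In particular,
\begin{equation}
\label{eq:horizontal}
U\times\{(t,p)\}\,\subseteq\,W\cap(O\times\RR^2)
\quad\hbox{for some nonempty open $U\subseteq O_Y$ and some $(t,p)\in\RR^3$.}
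\end{equation}

Suppose that the claim fails for arbitrarily large $R$. For such $R$, the convex set
$W\cap(O\times\RR^2)$ lies in a hyperplane $\{(x,p):\ell(x)=h(p)\}$, where $\ell$ is
linear and $h$ is affine. Let $(x,p)$ be any point of $W$. The geodesic from $(a',p^1)$
to $(x,p)$ starts in $O\times\RR^2$, and $h$ is affine along all of it. Hence
\begin{equation}
\label{eq:extend}
h(p)\,=\,\ell(a')+\ell(\xi),\qquad
\hbox{where $\xi$ is the initial velocity of the geodesic from $a'$ to $x$.}
\end{equation}
If $\ell$ were zero, then $h$ would vanish at $p^1,p^2,p^3$, and our equation would not
define a hyperplane. So $\ell\neq 0$. By (\ref{eq:horizontal}), $\ell$ is a multiple of
the height, and we rescale the equation so that $\ell(y,t)=t$. Since
$\|\xi\|=\dist(a',x)$, and since the height is affine along geodesics in $N$, formula
(\ref{eq:extend}) has two consequences for $(x,p)\in W$:
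\begin{equation}
\label{eq:two}
h(p)\geq R-\dist(a',x),\qquad\hbox{and $h(p)$ is the height of $x$ if $x\in N$.}
\end{equation}
By the second one, the height of $b_R$ is $(1-\theta)h(p^2)+\theta R$. This height tends
to $H$, while $\theta\to 0$ and $\theta R\to H+u$. Hence $h(p^2)\to-u$, and likewise
$h(p^3)\to-u$. We apply the inequality in (\ref{eq:two}) to the point
$(z,(p^2+p^3)/2)$ of $W$:
\[
\frac{h(p^2)+h(p^3)}{2}\,\geq\,R-\dist(a',z)\,\geq\,R-\sqrt{R^2+\|a\|^2}-\|z\| .
\]
In the limit this reads $-u\geq-\|z\|$. That contradicts (\ref{eq:midpoint}), and the
claim follows.
\end{proof}

\begin{theorem}
\label{thm:thick}
Let $X$ be a thick ${\rm CAT}(0)$ fan, or a thick ${\rm CAT}(0)$ complex of Euclidean
polytopes, of dimension $n$. For $s\geq 3$ and $k\geq 0$, the maximal dimension of the
geodesic convex hull of $s$ points in $X\times\RR^k$ equals
\[
n+\min(k,s-1).
\]
In particular, $X$ contains a geodesic triangle of dimension $n$.
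\end{theorem}

\begin{proof}
The projection to $\RR^k$ takes the hull into the affine span of $s$ points. This gives
the upper bound. For the lower bound we need a triple $(a,b,c)$ that is ample in a cell
$O$ containing $a$. For fans, Proposition~\ref{prop:ample} provides one, and by dilation
we can place it arbitrarily close to the apex. This also settles complexes of polytopes,
because a small ball around a vertex is convex and is isometric to a ball around the apex
of a thick ${\rm CAT}(0)$ fan \cite[I.7.39]{BH}.

If $k\leq 2$, we project the lift by a surjective linear map $\RR^2\to\RR^k$ and get a
triangle of dimension $n+k$. If $k>2$, we embed $\RR^2$ in $\RR^k$ and add the points
$(a,p^4),\ldots,(a,p^s)$, where $p^1,\ldots,p^s$ are in general position. Each new point
raises the dimension of the hull in $O\times\RR^k$ by one, until $n+k$ is reached.
\end{proof}

\begin{corollary}
Let $m\geq 3$. In the space $\U_m\times\RR^m_{\geq 0}$ of rooted trees with pendant edge
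lengths, the maximal dimension of a geodesic triangle is $m$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:thick} with $n=m-2$, $k=m$ and $s=3$, and translate the Euclidean
coordinates into the positive orthant.
\end{proof}

Corollary~\ref{cor:main} allows all edge lengths but chooses the topologies.
Corollary~\ref{cor:vertex} allows any binary tree as a vertex but restricts the edge
lengths of the other two. We do not know whether both freedoms can be had at once.

\begin{problem}
Can every binary topology on $m\geq 5$ leaves be completed to a triple of topologies
whose geodesic triangle has dimension $m-2$ for all positive edge lengths?
\end{problem}

\end{document}
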